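\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\pagestyle{plain}

\title{General anticanonical divisors on Fano fourfolds are nodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano fourfold. Heuberger proved that a general divisor
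$D\in|-K_X|$ is terminal, with singular points of type $A_1$ or $A_2$. We give a
short proof of this theorem, which shows moreover that only the type $A_1$
occurs. The method is to apply adjunction to a general anticanonical pencil.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano manifold, that is, a smooth complex projective variety on which
$-K_X$ is ample. The system $|-K_X|$ can have base points, so Bertini's theorem
alone does not describe the singularities of its general member. For threefolds
the answer is classical.

\begin{theorem}[\cite{Sho}]\label{shokurov}
On a smooth Fano threefold, a general anticanonical divisor is a smooth $K3$
surface.
\end{theorem}

Smoothness fails in dimension four: on the product of two del Pezzo surfaces of
degree one, every anticanonical divisor is singular \cite[Ex.~2.12]{HV}.
Heuberger showed that the failure is mild.

\begin{theorem}[{\cite[Thms.~2 and 4]{Heu}}]\label{heuberger}
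On a smooth Fano fourfold, a general anticanonical divisor is terminal, and each
of its singular points is analytically isomorphic to
\[
x_1^2+x_2^2+x_3^2+x_4^2=0\quad\text{or}\quad x_1^2+x_2^2+x_3^2+x_4^3=0.
\]
\end{theorem}

A singularity of the first kind is called a \emph{node}. Whether the second kind
occurs is left open in \cite{Heu}, and both are listed in the recent paper
\cite{HS2}. We give a short proof of Theorem~\ref{heuberger}, in the following
stronger form.

\begin{theorem}\label{main}
On a smooth Fano fourfold, every singular point of a general anticanonical
divisor is a node. In particular, such a divisor is terminal.
\end{theorem}

By the example above, this is optimal. As in \cite{Heu}, the starting point is
the work of Kawamata and of H\"oring and Voisin, of which we need this much:

\begin{proposition}[{\cite[Thm.~5.2]{Kaw}, \cite[proof of Thm.~1.7]{HV}}]
\label{known}
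If $X$ is a smooth Fano fourfold, then $h^0(X,-K_X)\geq2$ and a general member of
$|-K_X|$ is a prime divisor. Hence $\dim\Bs|-K_X|\leq2$.
\end{proposition}

It is known that the pair $(X,F+G)$ is log canonical for general
$F,G\in|-K_X|$. We include the short proof in Section~\ref{sec:lc}.
Theorem~\ref{main} then reduces to a statement about pencils, in which the Fano
condition plays no role.

\begin{theorem}\label{pencil}
Let $F$ and $G$ be linearly equivalent effective divisors on a smooth
quasi-projective fourfold $M$, and assume that $(M,F+G)$ is log canonical. Then
every singular point of a general member of the pencil spanned by $F$ and $G$ is
a node.
\end{theorem}

Following \cite{Heu}, we distinguish fixed singularities from moving ones. Each
kind is then handled by adjunction to a threefold. At a fixed singularity we
restrict to the exceptional divisor of the blow-up. The tangent cones form a log
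canonical pencil of quadrics in $\PP^3$, and the general member of such a pencil
is smooth. For moving singularities we restrict to $G$. The surface $F\cap G$ has
normal crossings in codimension one, and this puts the equation of the general
member in the form $xy+gh=0$, where $x,y,g,h$ are coordinates.

These two arguments replace the main part of \cite{Heu}, which treats each rank of
the Hessian separately, using sequences of up to five blow-ups. They need neither
the classification of terminal threefold singularities nor the Bertini theorem of
\cite[Thm.~4.4]{Kol}, and terminality comes out as a consequence. The idea of
working with a log canonical pencil is due to H\"oring and Voisin \cite{HV}, who
used it to show that the singularities are isolated and to reprove
Theorem~\ref{shokurov}. Our Lemma~\ref{threefold} is essentially their argument
for the latter. Related work on minimal exponents is discussed in
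Remark~\ref{exponent}.

\section{Log canonicity}\label{sec:lc}

We work over $\CC$. Effective integral divisors are regarded as subschemes, so
they are singular along their multiple components. By the Morse lemma, a singular
point of a divisor on a smooth fourfold is a node if and only if the Hessian of a
local equation is nondegenerate there.

\begin{definition}
Let $M$ be a normal variety and $\Delta$ an effective $\QQ$-divisor such that
$K_M+\Delta$ is $\QQ$-Cartier. For a resolution $\mu\colon M'\to M$, write
\[
K_{M'}+\Delta'=\mu^*(K_M+\Delta),\qquad \mu_*\Delta'=\Delta.
\]
The pair $(M,\Delta)$ is \emph{log canonical}, or \emph{lc}, if for every $\mu$ the
coefficients of $\Delta'$ are at most $1$, and \emph{klt} if they are less than
$1$. Both conditions can be checked on a single log resolution. An \emph{lc
center} of an lc pair is the image of a component of some $\Delta'$ with
coefficient $1$.
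\end{definition}

The following facts are standard. They are all that the proof of
Theorem~\ref{pencil} uses about lc pairs.

\begin{lemma}\label{standard}
Let $\Delta$ be an effective integral divisor on a smooth quasi-projective
variety $M$, and assume that $(M,\Delta)$ is lc.
\begin{enumerate}[\upshape(1)]
\item We have $\mult_Z\Delta\leq\codim_MZ$ for every irreducible subvariety
$Z\subsetneq M$. In particular, $\Delta$ is reduced.
\item If $\Delta=H+\Gamma$, with $H$ a smooth divisor and $\Gamma$ effective, then
$(H,\Gamma|_H)$ is lc.
\item If $\dim M=3$, then at all but finitely many of its singular points,
$\Delta$ is given by $xy=0$ in suitable analytic coordinates $x,y,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor obtained by blowing up $Z$ at its generic point has coefficient
$\mult_Z\Delta-\codim_MZ+1$ in $\Delta'$.

(2) On a log resolution write $\Delta'=H'+\Gamma'$, where $H'$ is the strict
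transform of $H$. Adjunction gives
$K_{H'}+\Gamma'|_{H'}=(\mu|_{H'})^*(K_H+\Gamma|_H)$, and $\Gamma'|_{H'}$ has simple
normal crossing support and coefficients at most $1$.

(3) Since $\Delta$ is reduced, $\dim\Sing\Delta\leq1$. Let $C\subset\Sing\Delta$ be
an irreducible curve, $H$ a general hyperplane section of $M$, and $p\in C\cap H$.
Bertini's theorem on a log resolution shows that $(M,H+\Delta)$ is lc, so
$(H,\Delta|_H)$ is lc by (2). By (1), the curve $\Delta|_H$ is reduced and has a
double point at $p$, so it is analytically $x^2+y^k=0$ with $k\geq2$. This germ has
log canonical threshold $\frac12+\frac1k$ \cite[\S8]{Kol}, whence $k=2$.

The Hessian of a local equation of $\Delta$ therefore has rank at least two at
$p$, and so at all but finitely many points of $C$. At such a point, the Morse
lemma with parameters \cite[\S11.1]{AGV} brings the equation to the form
$xy+\varphi(z)$. The singularity is not isolated, so $\varphi=0$.
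\end{proof}

To produce an lc pair on a Fano fourfold we use three general theorems.

\begin{theorem}\label{tools}
Let $Z$ be a minimal lc center of a projective lc pair $(X,\Delta)$.
\begin{enumerate}[\upshape(1)]
\item \textup{\cite[Thm.~2.2]{Fuj}} If $L$ is a Cartier divisor and
$L-(K_X+\Delta)$ is ample, then $H^0(X,L)\to H^0(Z,L|_Z)$ is surjective.
\item \textup{\cite[Thm.~4.1]{FG}} There is an effective $\QQ$-divisor $B$ on $Z$
such that $(Z,B)$ is klt and $K_Z+B\sim_\QQ(K_X+\Delta)|_Z$.
\item \textup{\cite[Thm.~3.1]{Kaw}} If $(Y,B)$ is any projective klt pair with
$\dim Y\leq2$, and $N$ is a nef Cartier divisor with $N-(K_Y+B)$ ample, then
$H^0(Y,N)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{lc}
If $X$ is a smooth Fano fourfold and $F,G\in|-K_X|$ are general, then $(X,F+G)$
is lc.
\end{proposition}

\begin{proof}
If not, there is a rational number $0<c<1$ such that, for $\Delta=c(F+G)$, the pair
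$(X,\Delta)$ is lc but not klt. Let $Z$ be a minimal lc center and put $L=-K_X$.
Away from $\Bs|L|$, the divisor $F+G$ is reduced with simple normal crossings by
Bertini's theorem, so $(X,\Delta)$ is klt there. Thus $Z\subset\Bs|L|$, and
$\dim Z\leq2$ by Proposition~\ref{known}. The divisor
\[
L-(K_X+\Delta)\sim_\QQ(2-2c)L
\]
is ample. By parts (2) and (3) of Theorem~\ref{tools}, $L|_Z$ has a nonzero section,
and by part (1) this section extends to $X$. This contradicts $Z\subset\Bs|L|$.
\end{proof}

\begin{remark}
Neither the proposition nor its proof is new. In \cite[proof of Thm.~1.6]{HV} it is
deduced from \cite[Prop.~4.2]{Kaw} by inversion of adjunction. It is equivalent to
\cite[Prop.~9]{Heu}, and the proof above is Kawamata's argument as adapted there.
\end{remark}

\section{Restricting to a pencil}

We first locate the singular points of the general member of a pencil. The
dimension is left arbitrary, since the description is needed for threefolds as
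well as fourfolds.

\begin{notation}\label{setup}
Let $f$ and $g$ be nonzero sections of a line bundle on a smooth quasi-projective
variety $M$. Let $F$ and $G$ be their divisors, and assume that $(M,F+G)$ is lc. For
$t\in\CC$ put $D_t=\{f-tg=0\}$. A statement holds for \emph{general} $t$ if it
holds outside a finite subset of $\CC$. We set
\[
\Sigma=\Sing F\cap\Sing G,\qquad G^\circ=G\setminus\Sing G,\qquad
S=F|_{G^\circ},\qquad C=\Sing S,
\]
with the reduced structure on $C$. The divisor $S$ is defined because $F+G$ is
reduced. By Lemma~\ref{standard}(2), applied on $M\setminus\Sing G$, the pair
$(G^\circ,S)$ is lc on each component of $G^\circ$.
\end{notation}

Locally we trivialize the line bundle and treat $f$ and $g$ as functions. The
points of $C$ are exactly the points of $F\cap G$ at which $dg\neq0$ and $df$ is a
multiple of $dg$. Hence there is a regular function $\tau\colon C\to\CC$ such that
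\begin{equation}\label{tau}
df_p=\tau(p)\,dg_p\quad\text{in }T_p^*M,\text{ for all }p\in C.
\end{equation}
It does not depend on the trivialization, because $f$ and $g$ vanish on $C$.

By Bertini's theorem, a general $D_t$ is smooth away from $F\cap G$. It is singular
at a point $p\in F\cap G$ if and only if $df_p=t\,dg_p$. When $dg_p=0$, this says
that $p\in\Sigma$. When $dg_p\neq0$, it says that $p\in C$ and $\tau(p)=t$.
Therefore
\begin{equation}\label{sing}
\Sing D_t=\Sigma\cup\tau^{-1}(t)\qquad\text{for general }t.
\end{equation}
We call the points of $\Sigma$ \emph{fixed} singularities, and those of
$\tau^{-1}(t)$ \emph{moving} singularities.

\begin{lemma}\label{threefold}
If $\dim M=3$, then $D_t$ is smooth for general $t$.
\end{lemma}

\begin{proof}
At a point of $\Sigma$, the divisor $F+G$ would have multiplicity at least four, so
$\Sigma=\emptyset$ by Lemma~\ref{standard}(1). The same lemma shows that the curve
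$S$ is reduced. So $C$ is finite, and $\tau^{-1}(t)=\emptyset$ for general $t$. Now
apply \eqref{sing}.
\end{proof}

\subsection{Fixed singularities}

These are controlled by the threefold case.

\begin{proposition}\label{fixed}
If $\dim M=4$ and $t$ is general, then every point of $\Sigma$ is a node of $D_t$.
\end{proposition}

\begin{proof}
The divisor $F+G$ has multiplicity at least four at every point of $\Sigma$. By
Lemma~\ref{standard}(1), $\Sigma$ contains no curve, so it is finite and we may
consider a single point $p\in\Sigma$. The same lemma gives
$\mult_pF=\mult_pG=2$. Let $f_2$ and $g_2$ be the quadratic parts of $f$ and $g$
at $p$.

Let $\mu\colon M'\to M$ be the blow-up of $p$, with exceptional divisor
$E\simeq\PP^3$, and let $F'$ and $G'$ be the strict transforms. Since
$K_{M'}=\mu^*K_M+3E$ and $\mu^*(F+G)=F'+G'+4E$, we have
\[
K_{M'}+E+F'+G'=\mu^*(K_M+F+G).
\]
Thus $(M',E+F'+G')$ is lc, and by Lemma~\ref{standard}(2) so is
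\[
(E,\,F'|_E+G'|_E)=\bigl(\PP^3,\,\{f_2=0\}+\{g_2=0\}\bigr).
\]
Lemma~\ref{threefold} now applies to the sections $f_2,g_2$ of $\oo_{\PP^3}(2)$. It
shows that for general $t$ the quadric $\{f_2-tg_2=0\}$ is smooth. In other words,
the Hessian of $f-tg$ at $p$ is nondegenerate.
\end{proof}

\subsection{Moving singularities}

These are controlled by the surface $S$.

\begin{proposition}\label{moving}
If $\dim M=4$ and $t$ is general, then every point of $\tau^{-1}(t)$ is a node
of $D_t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{standard}(3) applied to $(G^\circ,S)$, there is a subset
$C^\circ\subset C$ with finite complement at whose points $S$ has the form $xy=0$.
In particular, $C^\circ$ is empty or smooth of pure dimension one. We choose $t$
outside the finite set consisting of $\tau(C\setminus C^\circ)$ and the critical
values of $\tau|_{C^\circ}$. The latter include the values of $\tau$ on the
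components where it is constant.

Let $p\in\tau^{-1}(t)$. Choose analytic coordinates $x,y,z$ on $G^\circ$, centered at
$p$, such that $f|_{G^\circ}=xy$; a unit factor can be absorbed into $x$. Extend them
to a neighborhood of $p$ in $M$. Then $x,y,z,g$ are coordinates on $M$, and
\[
f-tg=xy+gh
\]
for some holomorphic function $h$. At the points of $C=\{x=y=g=0\}$,
differentiation gives $df-t\,dg=h\,dg$. Comparing with \eqref{tau}, we obtain
\[
h|_C=\tau-t.
\]
Now $z$ is a coordinate on $C$, and $t$ is not a critical value of $\tau$. Hence
$h(p)=0$ and $\frac{\partial h}{\partial z}(p)\neq0$. So $x,y,h,g$ are also
coordinates centered at $p$, and $D_t=\{xy+gh=0\}$ has a node there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
Combine \eqref{sing} with Propositions~\ref{fixed} and~\ref{moving}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{heuberger} and \ref{main}]
Let $X$ be a smooth Fano fourfold. The pairs $(D,p)$ such that $D$ is singular at
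$p$ with degenerate Hessian form a Zariski closed subset of $|-K_X|\times X$. As $X$
is projective, its image in $|-K_X|$ is closed. So the members of $|-K_X|$ with at
most nodes form an open set. This set is nonempty by Proposition~\ref{lc} and
Theorem~\ref{pencil}.

Let $D$ be such a member. It is normal, being a threefold hypersurface with isolated
singularities. Let $\mu\colon X'\to X$ be the blow-up of the nodes of $D$, with
exceptional divisors $E_i$. The strict transform $D'=\mu^*D-2\sum E_i$ is smooth, and
$K_{X'}=\mu^*K_X+3\sum E_i$. By adjunction,
\[
K_{D'}=(\mu|_{D'})^*K_D+\sum E_i|_{D'},
\]
so $D$ is terminal.
\end{proof}

\begin{remark}
Both kinds of nodes occur on Fano fourfolds. The example \cite[Ex.~2.12]{HV} has a
fixed singularity, and examples with moving singularities are given in
\cite{HS1}.
\end{remark}

\begin{remark}\label{exponent}
Proposition~\ref{lc} implies that the base ideal of $|-K_X|$ has log canonical
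threshold at least two. By a result of Cluckers, Koll\'ar and Musta\c{t}\u{a}
\cite[Prop.~3.1]{CKM}, the minimal exponent of a general anticanonical divisor is
then at least two. The two germs in Theorem~\ref{heuberger} have minimal exponents
$2$ and $\frac{11}{6}$, so this gives another explanation for the absence of the
second. That approach rests on the theory of $\mathcal{D}$-modules, and it is not
used above.
\end{remark}

\end{document}
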